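\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of the periodicity of ideals of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

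\begin{abstract}
We give short proofs of the theorems of Brown--Dao--Sridhar that ideals of minors in minimal free resolutions are eventually 2-periodic over complete intersections and Golod rings. Over complete intersections, the proof is linear algebra applied to one matrix of polynomials, and it gives a sharp bound for the onset of periodicity in Shamash resolutions. Over Golod rings, it uses only long exact sequences of Tor and the numerical definition of the Golod property.
\end{abstract}
\maketitle

\section{Introduction}

The matrices in a minimal free resolution depend on a choice of bases, but the ideals generated by their minors do not. Write $\I^r_i(M)$ for the ideal of $r\times r$ minors of the $i$th differential in the minimal free resolution of a module $M$ over a local ring. Over a hypersurface, Eisenbud showed that the matrices themselves eventually repeat with period 2 \cite{Eis80}. Over other complete intersections and Golod rings, the matrices usually grow without bound. Brown--Dao--Sridhar \cite{BDS} discovered that the ideals $\I^r_i(M)$ repeat nonetheless. Analogous results have since been found for fiber products and Artinian stretched Gorenstein rings \cite{CDDJK}.

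In this paper, we derive both periodicity theorems of \cite{BDS} from one observation about commutative squares of matrices (Lemma~\ref{square}). The first theorem is the following; its last sentence improves on the original.

\begin{thm}[{\cite[Theorem 1.2]{BDS}}; see Corollary~\ref{bound} and Theorem~\ref{ci}]\label{intro1}
Let $R=S/I$, where $S$ is a regular local ring and $I$ is generated by a regular sequence. Fix a finitely generated $R$-module $M$ and an integer $r\ge1$.
\begin{enumerate}
\item The equality $\I^r_i(M)=\I^r_{i+2}(M)$ holds for $i\gg0$.
\item If the minimal free resolution of $M$ is a Shamash resolution, then it holds for $i\ge r\dim(S)+4(r-1)+1$. When $I\ne0$, it already holds for $i\ge\pd_S(M)+2r-2$.
\end{enumerate}
\end{thm}

The original proof of (1) rests on the theory of higher matrix factorizations \cite{EP}. The simplest earlier proof that we know is Puthenpurakal's \cite[Theorem 1.4]{Put}. He constructs the Eisenbud operators on the minimal resolution and applies Gulliksen's theorem \cite{Gul} that they make $\Ext_R(M,k)$ a finitely generated module over a polynomial ring. As in \cite[Theorem 3.1]{Eis80}, a general combination of the operators is then surjective in high degrees, and the ideals of minors form ascending chains.

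We keep the general linear form and the ascending chains, and dispense with the rest. The dual of a Shamash resolution is a single matrix over $R[t_1,\dots,t_c]$, and its cokernel, which is visibly finitely generated, already records the ideals of minors of the \emph{minimal} resolution. So we need no operators on the minimal resolution, no module structure on Ext, and no finiteness theorem beyond Hilbert's. (Gulliksen's theorem can also be deduced from this matrix; the point is that one need not pass through it.)

The same matrix proves (2): we evaluate it at $r$ general points. This replaces the graded matrix factorizations and degree estimates of \cite[\S\S3.1--3.2]{BDS}, and the resulting bound is sharp for every $r$ (Example~\ref{sharp}). The existence of Shamash resolutions is the only result beyond basic commutative and homological algebra that our proofs use.

The second theorem concerns Golod rings, whose definition is recalled in \S\ref{golodbackground}.

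\begin{thm}[{\cite[Theorem 1.3]{BDS}}; see Theorem~\ref{golod}]\label{intro2}
Let $R=S/I$ be a Golod ring, where $S$ is a regular local ring. Fix a finitely generated $R$-module $M$ and an integer $r\ge1$.
\begin{enumerate}
\item The equality $\I^r_i(M)=\I^r_{i+2}(M)$ holds for $i\gg0$.
\item If $\pd_S(R)\ge2$, then $\I^r_i(M)=\I^r_{i+1}(M)$ for $i\gg0$.
\end{enumerate}
\end{thm}

The proof in \cite{BDS} combines Lescot's theorem on high syzygies \cite{Les} with Burke's $A_\infty$ bar resolution \cite{Bur}, in which it locates earlier differentials as blocks of later ones. We reach the same containments of ideals without describing the $R$-free resolution at all: we find the block in the $S$-free resolution of a two-term complex. The two facts about Golod rings that we need are due in substance to Levin and Lescot, and we prove each in a paragraph.

In \S\ref{compare}, we record two elementary lemmas. Theorem~\ref{intro1} is proved in \S\ref{cisection} and Theorem~\ref{intro2} in \S\ref{golodsection}; these two sections are independent.

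\section*{Notation and Conventions}
\begin{enumerate}
\item Rings are commutative and Noetherian. Throughout, $(R,\m,k)$ is a local ring, $M$ is a nonzero finitely generated $R$-module, and $r$ is a positive integer.
\item For a map $g$ of free modules of finite rank, $\I^r(g)$ is the ideal generated by its $r\times r$ minors; it is zero if there are none. This ideal is unchanged by transposition and commutes with extension of scalars. We have $\I^r(fgh)\subseteq\I^r(g)\subseteq\I^1(g)^r$.
\item For a free complex $(C,d)$, we put $\I^r_i(C)=\I^r(d_i\colon C_i\to C_{i-1})$. Thus $\I^r_i(M)=\I^r_i(F)$ for the minimal $R$-free resolution $F$ of $M$, whose syzygies we denote by $\Syz_i(M)$.
\item In \cite{BDS}, a map with zero source or target is assigned the unit ideal. This only changes the constant tail of the sequence $\I^r_i(M)$ when $F$ is finite, so Theorems~\ref{intro1} and~\ref{intro2} hold with either convention.
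\end{enumerate}

\section{Comparing ideals of minors}\label{compare}

\begin{lemma}\label{square}
Consider a commutative square of free $R$-modules of finite rank:
\[
\begin{CD}
U @>{a}>> V\\
@V{\alpha}VV @VV{\beta}V\\
U' @>{b}>> V'.
\end{CD}
\]
\begin{enumerate}
\item If $\beta\otimes k$ is injective, then $\I^r(a)\subseteq\I^r(b)$.
\item If $\alpha\otimes k$ is surjective, then $\I^r(b)\subseteq\I^r(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\beta$ has a left inverse $\pi$, and $a=\pi b\alpha$. In (2), $\alpha$ has a right inverse $\iota$, and $b=\beta a\iota$.
\end{proof}

To make general choices, we adjoin a finite set $u$ of indeterminates. The ring $R(u)=R[u]_{\m R[u]}$ is local with residue field $k(u)$. Part (1) of the next lemma is the module version of a theorem of McCoy \cite{McC}.

\begin{lemma}\label{mccoy}
\leavevmode
\begin{enumerate}
\item Let $E$ be a finitely generated module over a ring $A$, and let $g\in A[u]$. If no nonzero element of $E$ is killed by all coefficients of $g$, then $g$ is a nonzerodivisor on $E[u]$.
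\item Let $J\subseteq R$ be an ideal. If $g\in R[u]$ lies in $JR(u)$, then its coefficients lie in $J$. In particular, containments of ideals of $R$ may be checked in $R(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The associated primes of $E[u]$ are the ideals $\p A[u]$ with $\p\in\Ass_A(E)$ \cite[Theorem 23.2]{Mat}, which gives (1). In (2), we have $hg\in JR[u]$ for some polynomial $h$ with a unit coefficient. By (1), $h$ is a nonzerodivisor on $(R/J)[u]$.
\end{proof}

\section{Periodicity over complete intersections}\label{cisection}

In this section, $S$ is a local ring and $R=S/(f_1,\dots,f_c)$ for a regular sequence $f_1,\dots,f_c$. We assume that $p=\pd_S(M)$ is finite, as it is whenever $S$ is regular.

\subsection{The Shamash construction as a matrix of polynomials}

Let $G$ be an $S$-free resolution of $M$, and let $t=t_1,\dots,t_c$ be indeterminates. A \emph{system of higher homotopies} on $G$ consists of $S$-linear endomorphisms $\sigma_a$ of $G$ of degree $2|a|-1$, for $a\in\mathbb{Z}^c_{\ge0}$, such that $\sigma_0$ is the differential and
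\[
\Big(\sum_a t^a\sigma_a\Big)^2=f_1t_1+\dots+f_ct_c.
\]
Let $D$ be the graded $S$-dual of $S[t]$, with the dual of $t^a$ in homological degree $2|a|$. Each $t_j$ acts on $D$ by the transpose of multiplication.

\begin{prop}[\cite{Sha}; {\cite[\S7]{Eis80}}; {\cite[Propositions 3.4.2 and 4.1.4]{EP}}]\label{shamash}
A system of higher homotopies $\sigma$ on $G$ exists. For any such system, the complex $\Sh(G,\sigma)=D\otimes_SG\otimes_SR$ with differential $\sum_at^a\otimes\sigma_a\otimes1$ is an $R$-free resolution of $M$.
\end{prop}

Such a resolution is called a \emph{Shamash resolution}. Unless we say otherwise, we take $G$ to be minimal, hence of length $p$. Put $G^*_j=\Hom_S(G_j,R)$, and let $R[t]_m$ denote the module of forms of degree $m$. The $R$-dual of $\Sh(G,\sigma)$ is
\begin{equation}\label{dual}
P=R[t]\otimes_RG^*,\qquad P^i=\bigoplus_{2m+j=i}R[t]_m\otimes_RG^*_j,\qquad \delta=\sum_at^a\sigma_a^*.
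\end{equation}
Thus $P$ is a free $R[t]$-module of finite rank, $t_jP^i\subseteq P^{i+2}$, and $\delta$ is $R[t]$-linear. The component $\delta^i\colon P^{i-1}\to P^i$ is the transpose of the $i$th differential of $\Sh(G,\sigma)$.

\subsection{Periodicity in Shamash resolutions}

Set $H_i=\bigoplus_{j\equiv i\ (\mathrm{mod}\ 2)}G_j^*$. The map $\delta$ sends $R[t]\otimes H_{i-1}$ to $R[t]\otimes H_i$ by a matrix $\Delta_i$ over $R[t]$. Let $J_i\subseteq R$ be the ideal generated by the coefficients of the entries of $\Delta_i$. Both $\Delta_i$ and $J_i$ depend only on the parity of $i$.

\begin{thm}\label{shamashperiodic}
Let $C=\Sh(G,\sigma)$, and assume $c\ge1$ and $i\ge p+2r-2$. Then $\I^r_i(C)=\I^r_{i+2}(C)$. If $c\ge2$, then $\I^r_i(C)=J_i^r$.
\end{thm}

\begin{proof}
If $c=1$, multiplication by $t_1$ is an isomorphism $P^j\to P^{j+2}$ for $j\ge p-1$, and so it identifies $\delta^i$ with $\delta^{i+2}$. Assume $c\ge2$. In the monomial bases, the entries of $\delta^i$ lie in $J_i$, so $\I^r(\delta^i)\subseteq J_i^r$. It remains to prove the reverse containment.

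Take $r$ points $z_s=(u_{s1},\dots,u_{sc})$ whose coordinates are independent indeterminates, and extend scalars to $R(u)$. Evaluation at these points gives a commutative square
\[
\begin{CD}
P^{i-1} @>{\delta^i}>> P^i\\
@V{\alpha}VV @VVV\\
H_{i-1}^{\oplus r} @>{\Delta_i(z_1)\oplus\dots\oplus\Delta_i(z_r)}>> H_i^{\oplus r}.
\end{CD}
\]
Each nonzero summand $G_j^*$ of $H_{i-1}$ occurs in $P^{i-1}$ with forms of degree $m=(i-1-j)/2$. Since $j\le p$ and $m$ is an integer, we have $m\ge r-1$. Over $k(u)$, the degree $m$ form
\[
t_1^{m-r+1}\prod_{s'\ne s}(u_{s'2}t_1-u_{s'1}t_2)
\]
is nonzero at $z_s$ and vanishes at the other $r-1$ points. Hence $\alpha\otimes k(u)$ is surjective.

Let $g_1,\dots,g_r$ be entries of $\Delta_i$. The product $g_1(z_1)\cdots g_r(z_r)$ is an $r\times r$ minor of the bottom map, so it lies in $\I^r(\delta^i)R(u)$ by Lemma~\ref{square}(2). Its coefficients lie in $\I^r(\delta^i)$ by Lemma~\ref{mccoy}(2). As the factors involve disjoint sets of variables, these coefficients are all the products of one coefficient from each $g_s$. Such products generate $J_i^r$.
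\end{proof}

That the ideals eventually equal $J_i^r$ was shown in \cite[\S3.2]{BDS}; what is new here is the argument and the bound. The statement is modeled on the classical fact that the maximal minors of a band matrix generate a power of its ideal of entries.

\begin{cor}\label{bound}
Theorem~\ref{intro1}(2) holds.
\end{cor}

\begin{proof}
If $I=0$, the minimal resolution of $M$ vanishes in degrees above $\dim(S)$. Otherwise, suppose it is $\Sh(G,\sigma)$ for some $S$-free resolution $G$ of $M$. Then $G\otimes_SR$ is a subcomplex and a graded summand of a minimal complex, so $G$ is minimal and Theorem~\ref{shamashperiodic} applies. Finally, $p\le\dim(S)$, and so $p+2r-2\le r\dim(S)+4(r-1)+1$.
\end{proof}

The corollary covers $M=k$. Indeed, after replacing $S$ by a regular quotient, we may assume that $I$ lies in the square of the maximal ideal, and then Tate's minimal resolution of $k$ \cite{Tate} is a Shamash resolution.

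\begin{example}\label{sharp}
The bound $p+2r-2$ is sharp for every $r$. As in \cite[\S3.1]{BDS}, take $S=k[[x,y,z,w]]$, $R=S/(xz,yw)$, and $M=S/(x,y)$. Let $G$ be the Koszul complex on $x,y$, with generators $e_1,e_2$. Let $\sigma_{(1,0)}$ and $\sigma_{(0,1)}$ be multiplication by $ze_1$ and $we_2$, and let the higher $\sigma_a$ be zero. Then $\Sh(G,\sigma)$ is minimal and $p=2$, so $\I^r_i(M)=\m^r$ for $i\ge2r$. Modulo $(x,y,w)$, the map $\delta^{2r-1}$ kills $R[t]_{r-1}\otimes G_0^*$, and the remaining summand $R[t]_{r-2}\otimes G_2^*$ of its source has rank $r-1$. Hence $z^r\notin\I^r_{2r-1}(M)$, whereas $z^r\in\I^r_{2r+1}(M)$.
\end{example}

\subsection{Periodicity in minimal free resolutions}

We now drop the assumption that $M$ has a minimal Shamash resolution. The following result contains Theorem~\ref{intro1}(1).

\begin{thm}\label{ci}
There is an integer $i_0$ such that $\I^r_i(M)\subseteq\I^r_{i+2}(M)$ for all $r\ge1$ and $i\ge i_0$. For each $r$, equality holds when $i\gg0$.
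\end{thm}

\begin{proof}
Let $N=\coker(\delta)$, with $\delta$ as in \eqref{dual}. This is a finitely generated graded $R[t]$-module. Like any free resolution, $\Sh(G,\sigma)$ is the direct sum of the minimal resolution $(F,d)$ and a split exact complex \cite[Theorem 20.2]{Eis95}. So $N^i$ is the direct sum of $\coker(d_i^*)$ and a free module. It therefore has a presentation matrix $\varphi_i$ consisting of $d_i^*$ and some zero rows. The entries of $\varphi_i$ lie in $\m$, and $\I^r(\varphi_i)=\I^r_i(M)$.

Put $\overline N=N/\m N$. The elements of $\overline N$ killed by every $t_j$ form a finitely generated graded $k[t]$-module on which the $t_j$ act as zero. They thus lie in degrees below some $i_0$. By Lemma~\ref{mccoy}(1), applied to the $k[t]$-module $\overline N^{\ge i_0}$, the form $\ell=u_1t_1+\dots+u_ct_c$ is a nonzerodivisor on $\overline N^{\ge i_0}\otimes_kk(u)$.

Now let $i\ge i_0$, extend scalars to $R(u)$, and lift $\ell\colon N^i\to N^{i+2}$ to a commutative square from $\varphi_i$ to $\varphi_{i+2}$. Since these matrices have entries in $\m$, the map on generators reduces to the injection $\ell\colon\overline N^i\otimes k(u)\to\overline N^{i+2}\otimes k(u)$. Lemmas~\ref{square}(1) and~\ref{mccoy}(2) give $\I^r(\varphi_i)\subseteq\I^r(\varphi_{i+2})$. For each $r$, the two resulting ascending chains of ideals stabilize.
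\end{proof}

\section{Periodicity over Golod rings}\label{golodsection}

In this section, $(S,\n,k)$ is a regular local ring, $R=S/I$, and $p=\pd_S(M)$. We abbreviate $\Tor^S_i(k,-)$ to $T_i(-)$.

\subsection{Golod rings and change of rings}\label{golodbackground}

Put $a_i=\dim_kT_i(R)$, $b_i=\dim_kT_i(k)$, and $\beta_i=\dim_k\Tor^R_i(k,k)$. As in \cite[\S4.2]{BDS}, we call $R=S/I$ \emph{Golod} if the Poincar\'e series of $k$ satisfies $P^R_k(z)=P^S_k(z)/\big(1-z(P^S_R(z)-1)\big)$. Equivalently,
\begin{equation}\label{recursion}
\beta_n=b_n+\sum_{i=1}^{n-1}a_i\beta_{n-i-1}\qquad\text{for all }n\ge1.
\end{equation}
We assume this from now on.

\begin{remark}
The case $n=1$ of \eqref{recursion} says that $I\subseteq\n^2$. One may instead call $R$ Golod when \eqref{recursion} holds for a minimal presentation. This does not affect Theorem~\ref{intro2}(1), since we may replace $S$ by a regular quotient. Part (2) does need $I\subseteq\n^2$, as the residue field of $k[[x,y]]/(x^3,y)$ shows.
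\end{remark}

For a bounded complex $X$ of $R$-modules, let
\[
\theta_i^X\colon T_i(X)\to\Tor^R_i(k,X)
\]
be the change of rings map. It is natural in $X$ and commutes with connecting homomorphisms. Suppose $X$ is a finitely generated module, with minimal resolutions $G$ over $S$ and $L$ over $R$. Then $\theta^X$ is the reduction modulo $\m$ of a comparison map $R\otimes_SG\to L$, and $\theta_0^X$ is bijective.

The first lemma below goes back to Levin's work on Golod homomorphisms \cite{Lev}; see also \cite{Avr86}. The second is a form of Lescot's theorem \cite{Les}; see also \cite[Theorem 5.3.2]{Avr98}.

\begin{lemma}\label{levin}
The map $\theta_i^{\m}$ is injective for all $i\ge0$.
\end{lemma}

\begin{proof}
Write $\Omega_j=\Syz_j(k)$, so that $\Omega_1=\m$, and fix $n\ge1$. The exact sequences $0\to\Omega_{j+1}\to R^{\beta_j}\to\Omega_j\to0$ give connecting maps
\[
T_n(k)\to T_{n-1}(\Omega_1)\to\dots\to T_1(\Omega_{n-1})\to T_0(\Omega_n).
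\]
The first space has dimension $b_n$, and the last has dimension $\beta_n$. The last map is surjective, since $\Omega_n\subseteq\m R^{\beta_{n-1}}$. For $1\le i\le n-1$, the cokernel of the map into $T_i(\Omega_{n-i})$ embeds in $T_i(R^{\beta_{n-i-1}})$, so it has dimension at most $a_i\beta_{n-i-1}$. Now $\beta_n-b_n$ is the total dimension of the cokernels minus that of the kernels, so \eqref{recursion} forces every map to be injective. The composite $T_{n-1}(\m)\to T_0(\Omega_n)$ factors through $\theta^{\m}_{n-1}$, because $\theta$ commutes with connecting maps and $\theta_0$ is bijective. Hence $\theta^{\m}_{n-1}$ is injective.
\end{proof}

For the rest of the paper, $(F,d)$ is the minimal $R$-free resolution of $M$, and $M_n=\Syz_n(M)$.

\begin{lemma}\label{lescot}
The map $\theta_i^{M_n}$ is injective whenever $n,i\ge0$ and $n+i>p$.
\end{lemma}

\begin{proof}
We induct on $n$. When $n=0$, the source is zero. Let $n\ge1$ and $y\in\ker\theta_i^{M_n}$. The inclusion $M_n\subseteq F_{n-1}$ factors through $\m F_{n-1}$, a direct sum of copies of $\m$. By Lemma~\ref{levin} and naturality, $y$ maps to zero in $T_i(\m F_{n-1})$, hence in $T_i(F_{n-1})$. So $y=\partial y'$ for some $y'\in T_{i+1}(M_{n-1})$, where $\partial$ denotes the connecting map. We have $\partial\theta(y')=\theta(y)=0$. Over $R$, the connecting map is injective, since $\Tor^R_{i+1}(k,F_{n-1})=0$. Thus $\theta(y')=0$. By induction $y'=0$, and so $y=0$.
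\end{proof}

\subsection{Periodicity in minimal free resolutions}

\begin{thm}\label{golod}
If $1\le s\le\pd_S(R)$, $n\ge1$, and $n+s>p$, then
\[
\I^r_n(M)\subseteq\I^r_{n+s+1}(M).
\]
Consequently, Theorem~\ref{intro2} holds.
\end{thm}

\begin{proof}
Let $(G,\partial)$ be the minimal $S$-free resolution of $M_{n+1}=\ker(d_n)$. We will show that
\begin{equation}\label{sandwich}
\I^r(d_n)\subseteq\I^r(\partial_s)R\subseteq\I^r(d_{n+s+1}).
\end{equation}
A comparison map from $R\otimes_SG$ to the resolution $F_{\ge n+1}$ of $M_{n+1}$ gives a commutative square from $R\otimes\partial_s$ to $d_{n+s+1}$. The map $R\otimes G_{s-1}\to F_{n+s}$ in this square reduces to $\theta_{s-1}^{M_{n+1}}$, which is injective by Lemma~\ref{lescot}. So the second containment follows from Lemma~\ref{square}(1).

For the first, let $E$ be the complex $F_n\xrightarrow{d_n}F_{n-1}$, in degrees 1 and 0. It contains $M_{n+1}$ as a subcomplex in degree 1, and the quotient is quasi-isomorphic to $M_{n-1}$. This gives an exact sequence
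\[
T_s(M_{n+1})\xrightarrow{\ \psi\ }T_{s+1}(E)\longrightarrow T_{s+1}(M_{n-1}).
\]
Since $s+1\ge2$, we have $\Tor^R_{s+1}(k,E)=0$. By naturality, the second map therefore lands in the kernel of $\theta_{s+1}^{M_{n-1}}$, which is zero by Lemma~\ref{lescot}. Hence $\psi$ is surjective.

Lift $d_n$ to a matrix $\widetilde d$ over $S$, regard it as a two-term complex $\widetilde E$, and let $A$ be the minimal $S$-free resolution of $R$. Then $B=A\otimes_S\widetilde E$ is an $S$-free resolution of $R\otimes_S\widetilde E=E$, and its differential $\partial^B$ has entries in $\n$. The inclusion of $M_{n+1}$ in $E$ lifts, up to homotopy, to a chain map with components $G_j\to B_{j+1}$. As $G$ and $B$ are minimal, the component $G_s\to B_{s+1}$ reduces to $\psi$. Lemma~\ref{square}(2) gives $\I^r(\partial^B_{s+1})\subseteq\I^r(\partial_s)$. But $\partial^B_{s+1}$ contains the block
\[
\pm1\otimes\widetilde d\colon A_s\otimes\widetilde E_1\to A_s\otimes\widetilde E_0,
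\]
and $A_s\ne0$. So $\I^r(\widetilde d)\subseteq\I^r(\partial_s)$, which proves \eqref{sandwich}.

We now deduce Theorem~\ref{intro2}. If $I=0$, then $F$ is finite and there is nothing to prove. Otherwise we may take $s=1$, and the ascending chain condition gives (1). If $\pd_S(R)\ge2$, we may also take $s=2$. Combined with (1), this gives, for $i\gg0$,
\[
\I^r_i(M)\subseteq\I^r_{i+3}(M)=\I^r_{i+1}(M)\subseteq\I^r_{i+4}(M)=\I^r_i(M),
\]
which proves (2).
\end{proof}

\end{document}
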